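# Estimating exposure effects under strongly dependent specification errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misspecified exposure mappings are known to permit precise estimation when the specification errors are weakly dependent, a requirement that fails near tipping points and in populations with a dominant unit. This paper shows that the conventional estimator can remain precise without that requirement, for a realized exposure effect whose expectation is the usual estimand. Under independent assignment and local exposures, it suffices that no spillover changes sign. The error is then of order $n^{-1/4}$, whatever the strength and reach of the interference. If the spillovers onto each unit share a direction, drawing the treatment probability at random restores the root-$n$ rate and gives finite-sample confidence intervals that need no interference network. The estimator is then consistent for the usual estimand exactly when no single unit dominates. For direct effects, the rates are minimax optimal, and matching leading constants are obtained.

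## 1 Introduction

An exposure mapping can define a causal effect without describing all the interference in an experiment. Sävje (2024) showed that the Horvitz–Thompson estimator is consistent for the resulting expected exposure effect if the specification errors are weakly dependent across units. That theorem does not say what the estimator measures when the errors are strongly dependent. It also leaves open how to quantify uncertainty when little is known about who interferes with whom.

The observation behind this paper is that the estimator can vary for two different reasons. The assignment may move the population into another state, in which the exposures have another effect. The estimator may also fail to measure the effect in the state that was reached. Weak error dependence controls both at once, but only the second is an estimation error. That error is governed by whether units affect each other reciprocally, and a common shock need not increase it.

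Separating the two gives a necessary and sufficient condition for consistency under arbitrary designs, which is strictly weaker than Sävje's condition. The main results, Propositions 2 and 3, go further for designs built from independent assignments. They replace every restriction on the amount of interference with a restriction on its direction. Every outcome may depend on every treatment, and one treatment may change all outcomes discontinuously. The price is that the effect being estimated generally depends on the realized assignment. Proposition 4 determines when that dependence vanishes.

## 2 Illustration

Sävje (2024) considers a vaccine trial in which $n$ people are arranged on a cycle and vaccinated independently with probability $1/2$. The outcomes are

$$
y_i(z)=\{\alpha_i-\beta_iz_i-\gamma_i(z_{i-1}+z_{i+1})\}\,\mathbb 1\Big[\sum_j z_j<\phi n\Big],
$$

with bounded positive coefficients, so the disease disappears once a share $\phi$ is vaccinated. The contrast of interest is between having two vaccinated neighbors and having none, for an unvaccinated person. When $\phi=1/2$, herd immunity occurs in about half of all experiments. Weak error dependence then fails, and so does consistency.

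Now change one person's exposure while leaving everyone outside that person's neighborhood as assigned. Let $\bar\gamma$ be the mean of the $\gamma_i$. Unless the number vaccinated is within three of the threshold, the average effect of this change is $-2\bar\gamma$ without herd immunity and zero with it. The expected exposure effect is close to $-\bar\gamma$, which describes neither state. The results below show that the estimator converges to the effect in whichever state occurred. They use only that vaccinating a stranger never increases one's viral load.

## 3 Related work

Exposure mappings were formalized by Manski (2013) and Aronow and Samii (2017). Consistency under unmodeled interference has been obtained from sparsity (Sävje, Aronow and Hudgens, 2021), decay along a known network (Leung, 2022), and structured network or equilibrium models (Li and Wager, 2022; Park and Wager, 2026; Park and Yang, 2026). Loomba and Eckles (2026) use Fourier analysis of the potential outcomes and prove consistency when the sets of influential units have limited overlap. Results that give a nonrandom limit cannot cover the example in Section 2.

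Recent minimax analyses assume a known interference structure (Kandiros, Harshaw and Sävje, 2026; Karwa and Airoldi, 2026) or bound the effect of one unit on another (Delarue and Lobel, 2026). Choi (2017, 2018) uses monotonicity without a correct interference model to construct intervals for attributable effects, which are different estimands from those studied here.

Assignment-dependent effects appear in Sävje, Aronow and Hudgens (2021). The closest precedent is Menzel (2025), who defines effects conditional on the realized assignment and shows that inverse probability weighting can recover them in a single network. I claim neither this type of estimand nor the general principle that weak influence makes it estimable. To my knowledge, the rates under sign restrictions alone, the gain from a random treatment probability, the characterization in Proposition 4 and the lower bounds are new.

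Several tools are borrowed. The covariance calculation in Lemma 1 is a version of the isometry for the discrete divergence (Privault, 2008), and it parallels stability arguments in learning theory (Bousquet and Elisseeff, 2002). The influence bounds in Lemma 2 are standard (O'Donnell, 2014), and averaging them over the treatment probability comes from the theory of sharp thresholds (Russo, 1982). One lower bound adapts the random monotone functions of Talagrand (1996). Random saturations are commonly used to compare clusters (Baird et al., 2018), whereas here a single saturation is drawn for the whole population.

## 4 Realized exposure effects

### 4.1 Preliminaries

Unit $i\in\{1,\dots,n\}$ has a fixed potential outcome function $y_i\colon\{0,1\}^n\to\mathbb R$ and an exposure mapping $d_i$. The design generates an assignment $Z$. Write $Y_i=y_i(Z)$, $D_i=d_i(Z)$, $D_{id}=\mathbb 1[D_i=d]$ and $\pi_i(d)=\mathrm{pr}(D_i=d)$. Two distinct exposures $a$ and $b$ are fixed throughout, and sums over $d$ range over these two. An expectation conditional on a null event is set to zero. Limits refer to a sequence of experiments with $n\to\infty$.

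### 4.2 Exposure effects

With $\bar y_i(d)=E(Y_i\mid D_i=d)$, the expected exposure effect is $\tau=n^{-1}\sum_i\{\bar y_i(a)-\bar y_i(b)\}$. The following definition allows part of the realized assignment to be retained when an exposure is changed.

**Definition 1.** A *reassignment rule* generates from $Z$, for each $i$ and $d$, a random assignment $Z^{id}$ whose marginal distribution is that of $Z$ given $D_i=d$. With $U_{id}=E\{y_i(Z^{id})\mid Z\}$, the *realized exposure effect* is

$$
T=\frac1n\sum_{i=1}^n(U_{ia}-U_{ib}).
$$

Every rule gives $E(T)=\tau$. The *global rule* draws $Z^{id}$ independently of $Z$, so that $T=\tau$.

The *local rule* applies when treatments are independent. Let $N_i$ be a set of units whose treatments determine $d_i$. This set is known, because the experimenter chooses the mapping, and $y_i$ may depend on treatments outside it. The rule redraws only the treatments in $N_i$, giving

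$$
U_{id}=E(Y_i\mid D_i=d,\,Z_{-N_i}).
$$

For the direct effect, where $d_i(z)=z_i$, $N_i=\{i\}$ and $(a,b)=(1,0)$, this yields

$$
T=\frac1n\sum_{i=1}^n\{y_i(1;Z_{-i})-y_i(0;Z_{-i})\}.\tag{1}
$$

### 4.3 Reciprocal dependence

**Definition 2.** For $i\ne j$, let

$$
\begin{aligned}
r_{ij}(d,d')={}&E(Y_iY_j\mid D_i=d,D_j=d')-E(Y_iU_{jd'}\mid D_i=d)\\
&-E(U_{id}Y_j\mid D_j=d')+E(U_{id}U_{jd'}).
\end{aligned}
$$

The *reciprocal dependence* is

$$
\bar r=\frac1{n^2}\sum_i\sum_{j\ne i}\{r_{ij}(a,a)-r_{ij}(a,b)-r_{ij}(b,a)+r_{ij}(b,b)\}.
$$

For the direct effect under the local rule, $r_{ij}(d,d')$ is the expected product of two changes. One is the change in $y_i(d;Z_{-i})$ from setting $j$'s treatment to $d'$. The other is the change in $y_j(d';Z_{-j})$ from setting $i$'s treatment to $d$. The product is zero if either unit cannot affect the other, however strongly both respond to third parties.

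## 5 The precision of the conventional estimator

### 5.1 Estimator and regularity conditions

The Horvitz–Thompson estimator is

$$
\hat\tau=\frac1n\sum_{i=1}^nW_iY_i,\qquad W_i=\frac{D_{ia}}{\pi_i(a)}-\frac{D_{ib}}{\pi_i(b)}.
$$

Let $\varepsilon_i=Y_i-\bar y_i(D_i)$ and $\bar c_{dd'}=n^{-2}\sum_i\sum_{j\ne i}|\mathrm{cov}(D_{id},D_{jd'})|$. Corollary 1 of Sävje (2024) states that $\hat\tau-\tau\to0$ in probability if the following hold for $d\in\{a,b\}$, with $k_1$ and $k_2$ fixed.

**Condition 1.** $|y_i(z)|\le k_1$ for all $i$ and $z$.

**Condition 2.** $1/\pi_i(d)\le k_2$ for all $i$.

**Condition 3.** $\bar c_{dd}\to0$.

**Condition 4** (Limited error dependence). $\limsup_n n^{-2}\sum_i\sum_{j\ne i}E(\varepsilon_i\varepsilon_j\mid D_i=D_j=d)\le0$.

None of the results below assumes Condition 4. All proofs are in the supplement.

### 5.2 Arbitrary designs

**Proposition 1.** *Under Conditions 1 and 2, for every design, exposure mapping and reassignment rule,*

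$$
\big|E(\hat\tau-T)^2-\bar r\big|\le 8k_1^2k_2/n+k_1^2k_2^2(\bar c_{aa}+2\bar c_{ab}+\bar c_{bb}).
$$

**Corollary 1.** *Under Conditions 1–3, $\hat\tau-T\to0$ in probability if and only if $\bar r\to0$.*

Under the global rule, this concerns the expected exposure effect. Being necessary, the condition $\bar r\to0$ holds whenever Sävje's conditions do. It is also strictly weaker. For the direct effect with fair coin flips and $y_i(z)=z_1$ for all $i$, the average in Condition 4 tends to $1/4$, while $\tau=1/n$ and $\hat\tau=Z_1n^{-1}\sum_iW_i\to0$.

Corollary 1 leaves no further room for improvement for this estimator and $\tau$ under a given design. The rest of the section uses the local rule, for which much more can be said.

### 5.3 Independent assignment

Let the $Z_\ell$ be independent with means $p_\ell$ and variances $\sigma_\ell^2$. Let $m_\ell$ be the number of sets $N_i$ containing $\ell$, and put

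$$
m=\max_\ell m_\ell,\qquad \kappa=\frac1{n^2}\sum_\ell m_\ell^2=\frac1{n^2}\sum_{i,j}|N_i\cap N_j|.
$$

These quantities depend only on the exposure mappings. We have $\bar c_{dd}\le\kappa\le m^2/n$.

Write $\partial_\ell f(z)$ for the change in $f$ when $z_\ell$ moves from zero to one. The *average total influence* is

$$
\theta=\frac1n\sum_i\sum_d\sum_{\ell\notin N_i}\sigma_\ell^2\,E\{(\partial_\ell y_i)^2\mid D_i=d\}.
$$

For a configuration $u\in\{0,1\}^{N_i}$, let $y_i^u$ be $y_i$ as a function of the remaining treatments, with $z_{N_i}=u$ held fixed.

**Condition 5** (Sign stability). For every $i$, $u$ and $\ell\notin N_i$, the function $\partial_\ell y_i^u$ is everywhere nonnegative or everywhere nonpositive.

The signs need not be known, and they may vary with $i$, $u$ and $\ell$. A unit can thus have both allies and competitors.

**Proposition 2.** *Suppose that treatments are independent and Conditions 1 and 2 hold. Then*

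$$
E(\hat\tau-T)^2\le 2k_1^2k_2\kappa+k_2m\theta/n.\tag{2}
$$

*If Condition 5 also holds, then*

$$
E(\hat\tau-T)^2\le 2k_1^2k_2(\kappa+\kappa^{1/2}).\tag{3}
$$

Boundedness alone gives $\theta\le2k_1^2n$. When $m$ is bounded, (2) therefore gives consistency whenever the total influence is of smaller order than its maximum. The bound (3) contains no measure of interference at all, and it gives the rate $n^{-1/4}$ when $m$ is bounded.

### 5.4 Random saturation

A faster rate is available when the spillovers onto each unit share a direction.

**Condition 6** (Monotonicity). For every $i$ and $u$, the function $y_i^u$ is nondecreasing in all its arguments or nonincreasing in all its arguments.

The example in Section 2 satisfies this condition. So does the market equilibrium example in the supplement of Sävje (2024), including the version with a dominant firm, where Condition 4 fails.

A monotone outcome can be very sensitive at a particular treatment probability, but it cannot be so at most probabilities. The experimenter can exploit this without knowing where the tipping points are.

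**Definition 3.** The *random saturation design* draws $P$ uniformly from $[p_0,p_1]\subset(0,1)$, an interval of length $\delta$, and then treats units independently with probability $P$. The quantities $\pi_i(d)$, $\hat\tau$ and $T$ are computed conditionally on $P$. Condition 2 is required for every value of $P$.

Let $h$ be the largest number of configurations of any $N_i$ that produce one given exposure in $\{a,b\}$. For the direct effect and for the exposures in Section 2, $h=1$.

**Proposition 3.** *Under the random saturation design and Conditions 1, 2 and 6,*

$$
E(\hat\tau-T)^2\le 2k_1^2k_2\Big(\kappa+\frac{hm}{\delta n}\Big).\tag{4}
$$

With $h$ and $m$ bounded and $\delta$ fixed, the estimator is root-$n$ consistent under arbitrary monotone interference. The right sides of (3) and (4) can be computed before the experiment, so Chebyshev's inequality gives intervals that require no variance estimator.

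**Corollary 2.** *Let $B$ be the right side of (3) or (4). Under the corresponding conditions, $\hat\tau\pm(B/\alpha)^{1/2}$ covers $T$ with probability at least $1-\alpha$, for every $n$.*

For (4), this probability includes the draw of $P$.

### 5.5 The expected exposure effect

Let $\tau_P=E(T\mid P)$ be the expected exposure effect at the drawn saturation. Let

$$
\eta_P=\max_\ell E(|\partial_\ell T|\mid P)
$$

be the largest influence of a single treatment on the realized effect.

**Proposition 4.** *Suppose that the conditions of Proposition 3 hold, $p_0$ and $p_1$ are fixed, $h$ is bounded and $\kappa\to0$. Then $\hat\tau-\tau_P\to0$ in probability if and only if $\eta_P\to0$ in probability.*

For monotone interference under this design, a dominant unit is therefore the only obstacle to consistency for Sävje's estimand. In Section 2, $\eta_P=O(n^{-1/2})$ for every threshold $\phi$, so the obstacle is absent.

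## 6 Lower bounds

This section considers the direct effect (1), with $k_1=1$, under arbitrary designs. An estimator $\tilde\tau$ is any function of $Z$, the observed outcomes, and auxiliary variables such as $P$ whose joint distribution with $Z$ does not depend on the potential outcomes. Let $K=\sum_iZ_i$.

**Proposition 5.** *Fix any design and any estimator.*

*(i) For every set $J$ of $w\geq1$ integers, some potential outcomes satisfying Condition 6 have*

$$
E(\tilde\tau-T)^2\ge\frac{4\,\mathrm{pr}(K\in J)}{(1+\sqrt w)^2}.
$$

*(ii) There are absolute constants $c>0$ and $n_0$ such that, if $n\ge n_0$ and $J\subset[n/4,3n/4]$ consists of $w$ consecutive integers, some potential outcomes satisfying Condition 6 have*

$$
\mathrm{pr}\big(|\tilde\tau-T|\ge cw^{-1/2}\big)\ge\mathrm{pr}(K\in J)/4.
$$

*(iii) For every integer $1\le s\le n$, some binary potential outcomes, each depending on at most $s-1$ other treatments, have*

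$$
\mathrm{pr}\big\{|\tilde\tau-T|\ge(s/n)^{1/2}/6\big\}\ge3/32.
$$

The outcomes in (iii) have $\theta\le(s-1)/2$, so the rate $\{(1+\theta)/n\}^{1/2}$ from (2) is optimal. Part (i) shows that precision under monotone interference is limited by the variability of the number of treated units. It also gives exact constants.

**Corollary 3.** *The minimax mean square error for the direct effect is as follows.*

1. *Under sign stability, minimizing over all designs and estimators, it is $\{4+o(1)\}\{2/(\pi n)\}^{1/2}$. The Horvitz–Thompson estimator with fair coin flips attains this value.*
2. *Under monotonicity and fair coin flips, it has the same asymptotic value.*
3. *Under monotonicity, let $\delta\to0$ with $\delta\sqrt n\to\infty$. Minimizing over all estimators and all designs that keep $K$ among $\{1+o(1)\}\delta n$ prespecified values with probability tending to one, it is $\{4+o(1)\}/(\delta n)$. The Horvitz–Thompson estimator attains this value under random saturation centered at $1/2$.*
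4. *Under monotonicity and complete randomization, it is at least one.*

Part (ii) shows that these rates are not artifacts of rare events. With fair coin flips and $w=\lceil\sqrt n\rceil$, every estimator can be made to err by order $n^{-1/4}$ with probability bounded away from zero. It also shows that the factor $\alpha^{-1/2}$ in Corollary 2 cannot be replaced by a normal quantile.

**Corollary 4.** *Suppose that $\mathrm{pr}(n/4\le K\le3n/4)\ge1/2$, $n\ge\max(n_0,40)$ and $1/n\le\alpha\le1/40$. Any interval of nonrandom length that covers $T$ with probability at least $1-\alpha$ for all outcomes satisfying Conditions 1 and 6 has half-length at least $c(9\alpha n)^{-1/2}$.*

## 7 Discussion

Strong error dependence need not make the conventional estimator uninformative. When spillovers have stable signs, it measures the effect of the exposures in the state that the experiment produced. The results also bear on design. Fixing the number of treated units is often recommended for precision, but under unrestricted monotone interference it prevents uniformly consistent estimation of the direct effect (1). Adding variation to that number gives the optimal rate.

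The results have limits. Sign restrictions are substantive assumptions, and a realized effect need not carry over to another state of the population. Propositions 2–4 require independent treatments, possibly given the saturation, and exposures with limited overlap. The lower bounds concern direct effects. Finally, the intervals are calibrated to the worst case. It remains open how far their length can adapt to outcomes with little interference.

# Supplement: Proofs

Write $\|\cdot\|$ for the $L^2$ norm, and let

$$
V_{id}=D_{id}/\pi_i(d),\qquad X_i=W_iY_i,\qquad \xi_i=X_i-(U_{ia}-U_{ib}).
$$

Then $\hat\tau-T=n^{-1}\sum_i\xi_i$, and $E(V_{id}G)=E(G\mid D_i=d)$ for any $G$. Because the exposures are mutually exclusive,

$$
W_i^2\le k_2(V_{ia}+V_{ib}),\qquad \|X_i\|^2\le2k_1^2k_2.\tag{S1}
$$

## S1 Miscellaneous lemmas

**Lemma 1.** *Under independent assignment, the local rule and Conditions 1 and 2,*

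$$
E(\hat\tau-T)^2\le2k_1^2k_2\kappa+\frac{k_2}{n^2}\sum_i\sum_d\sum_{\ell\notin N_i}m_\ell\sigma_\ell^2E\{(\partial_\ell y_i)^2\mid D_i=d\}.
$$

*Proof.* Define $\nabla_iG=G-E(G\mid Z_{-N_i})$. By independence, these operators are commuting orthogonal projections. Also $E(V_{id}Y_i\mid Z_{-N_i})=U_{id}$, so $\xi_i=\nabla_iX_i$ and $\|\xi_i\|^2\le2k_1^2k_2$.

At most $n^2\kappa$ ordered pairs $(i,j)$ have $N_i\cap N_j\neq\emptyset$. These include the pairs with $i=j$, since positivity forces $N_i\ne\emptyset$. Each has $E(\xi_i\xi_j)\le2k_1^2k_2$, which gives the first term.

For a pair with disjoint sets, self-adjointness and commutativity give

$$
E(\xi_i\xi_j)=E\{(\nabla_jX_i)(\nabla_iX_j)\}\le\tfrac12\|\nabla_jX_i\|^2+\tfrac12\|\nabla_iX_j\|^2.
$$

The sum over ordered disjoint pairs is therefore at most the sum of $\|\nabla_jX_i\|^2$ over those pairs.

The Efron–Stein (1981) inequality states that $\mathrm{var}(f)\le\sum_\ell\sigma_\ell^2E(\partial_\ell f)^2$ for a function of independent binary variables. Apply it conditionally on $Z_{-N_j}$. For $\ell\in N_j$ we have $\ell\notin N_i$, so $\partial_\ell X_i=W_i\partial_\ell y_i$. By (S1),

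$$
\|\nabla_jX_i\|^2\le k_2\sum_{\ell\in N_j}\sigma_\ell^2\sum_dE\{(\partial_\ell y_i)^2\mid D_i=d\}.
$$

Summing over $j$ counts each $\ell\notin N_i$ at most $m_\ell$ times. ∎

**Lemma 2.** *Let $f$ be a function of some of the independent treatments, with $|f|\le k_1$.*

*(i) If each $\partial_\ell f$ has a constant sign $s_\ell\in\{-1,1\}$, then*

$$
\sum_\ell m_\ell\sigma_\ell^2E(\partial_\ell f)^2\le2k_1^2\,E\Big|\sum_\ell s_\ell m_\ell(Z_\ell-p_\ell)\Big|\le k_1^2n\kappa^{1/2}.
$$

*(ii) If the signs all agree and $E_p$ denotes expectation with common treatment probability $p$, then*

$$
\int_0^1\sum_\ell E_p|\partial_\ell f|\,dp\le2k_1.
$$

*Proof.* For (i), use $(\partial_\ell f)^2\le2k_1s_\ell\partial_\ell f$ and $\sigma_\ell^2E(\partial_\ell f)=E\{f(Z)(Z_\ell-p_\ell)\}$. The left side is then at most $2k_1E\{f(Z)\sum_\ell s_\ell m_\ell(Z_\ell-p_\ell)\}$, which gives the first inequality. The inner sum has mean zero and variance at most $n^2\kappa/4$, which gives the second.

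For (ii), $Ef$ is multilinear in the $p_\ell$, with partial derivatives $E(\partial_\ell f)$. Hence $dE_pf/dp=\sum_\ell E_p(\partial_\ell f)$, which is the Margulis–Russo formula. Since the signs agree, the integral equals $|f(1,\dots,1)-f(0,\dots,0)|$. ∎

## S2 Proposition 1 and Corollary 1: Arbitrary designs

*Proof of Proposition 1.* For $i\ne j$,

$$
E(V_{id}V_{jd'}Y_iY_j)=\{1+\mathrm{cov}(V_{id},V_{jd'})\}E(Y_iY_j\mid D_i=d,D_j=d'),
$$

and both sides vanish if the conditioning event is null. Expanding the product therefore gives

$$
\big|E\{(V_{id}Y_i-U_{id})(V_{jd'}Y_j-U_{jd'})\}-r_{ij}(d,d')\big|\le k_1^2k_2^2|\mathrm{cov}(D_{id},D_{jd'})|.
$$

Sum over pairs and exposures with the signs in Definition 2. For the diagonal terms, $k_2\ge2$ and (S1) give $\|\xi_i\|\le k_1(2k_2)^{1/2}+2k_1\le2k_1(2k_2)^{1/2}$. They contribute at most $8k_1^2k_2/n$. ∎

*Proof of Corollary 1.* Let $C_{id}=D_{id}-\pi_i(d)$, let primes denote an independent copy, and put $G_d=n^{-1}\sum_iC_{id}C'_{id}$. Then

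$$
E(G_dG_{d'})=n^{-2}\sum_{i,j}\mathrm{cov}(D_{id},D_{jd'})^2.
$$

In particular, $\|G_d\|^2\le\bar c_{dd}+1/n\to0$. Two applications of the Cauchy–Schwarz inequality give $\bar c_{ab}^{\,2}\le E(G_aG_b)\le\|G_a\|\|G_b\|\to0$. The bound in Proposition 1 thus vanishes. Since $\hat\tau-T$ is uniformly bounded, convergence in probability and in mean square are equivalent. ∎

## S3 Propositions 2 and 3: Upper bounds

*Proof of Proposition 2.* Inequality (2) follows from Lemma 1 and $m_\ell\le m$. For (3), condition further on $Z_{N_i}=u$. This leaves the distribution of the other treatments unchanged, so Lemma 2(i) applies to $y_i^u$. Each of the $2n$ sums over $\ell$ in Lemma 1 is therefore at most $k_1^2n\kappa^{1/2}$. ∎

*Proof of Proposition 3.* Define

$$
L(p)=\frac1n\sum_i\sum_d\sum_{\ell\notin N_i}E_p(|\partial_\ell y_i|\mid D_i=d).
$$

Apply Lemma 1 given $P$, using $\sigma_\ell^2\le1/4$ and $(\partial_\ell y_i)^2\le2k_1|\partial_\ell y_i|$. This gives

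$$
E\{(\hat\tau-T)^2\mid P\}\le2k_1^2k_2\kappa+\frac{k_1k_2m}{2n}L(P).
$$

Each conditional expectation in $L(p)$ is a weighted average of $E_p|\partial_\ell y_i^u|$ over at most $h$ configurations $u$. Bound each weight by one and apply Lemma 2(ii) to each $y_i^u$. As $P$ has density $1/\delta$,

$$
E\{L(P)\}\le4hk_1/\delta.\tag{S2}
$$

Taking expectations in the preceding display gives (4). ∎

## S4 Proposition 4: The expected exposure effect

*Proof.* Since $m/n\le\kappa^{1/2}$, Proposition 3 gives $\|\hat\tau-T\|\to0$. All variables involved are uniformly bounded. It therefore suffices to show that $\mathrm{var}(T\mid P)\to0$ in probability if and only if $\eta_P\to0$ in probability.

Fix $P=p$, and let $a_\ell=E_p|\partial_\ell T|$ and $b_\ell^2=E_p(\partial_\ell T)^2$. Conditioning on all treatments except $\ell$ gives $\mathrm{var}_p(T)\ge p(1-p)b_\ell^2$. Hence $\mathrm{var}_p(T)\ge p(1-p)\eta_p^2$, which proves necessity.

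For sufficiency, Theorem 1.5 of Talagrand (1994) gives, for any real function $T$ on $\{0,1\}^n$ and any $p\in[p_0,p_1]$,

$$
\mathrm{var}_p(T)\le C\sum_{\ell:\,a_\ell>0}\frac{b_\ell^2}{1+\log(b_\ell/a_\ell)},
$$

where $C$ depends only on $p_0$ and $p_1$.

We have $\partial_\ell U_{id}=0$ for $\ell\in N_i$, and $E_p|\partial_\ell U_{id}|\le E_p(|\partial_\ell y_i|\mid D_i=d)$ otherwise. Thus $\sum_\ell a_\ell\le L(p)$. Also $|\partial_\ell T|\le4k_1$, so $b_\ell^2\le4k_1a_\ell$.

Suppose that $0<\eta_p<1$; if $\eta_p=0$, the variance is zero. The terms with $b_\ell^2\le\eta_p^{1/2}a_\ell$ sum to at most $\eta_p^{1/2}L(p)$. All other terms have $b_\ell/a_\ell\ge\eta_p^{-1/4}$. Consequently,

$$
\mathrm{var}_p(T)\le CL(p)\Big\{\eta_p^{1/2}+\frac{4k_1}{1+\frac14\log(1/\eta_p)}\Big\}.
$$

By (S2), $L(P)$ is bounded in probability, which completes the proof. ∎

## S5 Proposition 5: Lower bounds

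*Proof of (i).* Consider the outcomes $y_i^*(z)=1-2z_i$, for which $T=-2$. For each $k\in J$, consider also the outcomes

$$
y_i^{(k)}(z)=2\cdot\mathbb 1\Big[\sum_{j\ne i}z_j\ge k\Big]-1,
$$

for which $T=0$. All satisfy Condition 6, and $y^{(k)}(Z)=y^*(Z)$ on the event $K=k$.

Let $R$ be the largest mean square error over these $w+1$ schedules, and let $G$ be the value of the estimator under $y^*$. Then $E(G+2)^2\le R$, and $E(G^2\mathbb 1[K=k])\le R$ for each $k\in J$. By the triangle inequality,

$$
2\,\mathrm{pr}(K\in J)^{1/2}\le\|G+2\|+\|G\,\mathbb 1[K\in J]\|\le(1+\sqrt w)\sqrt R.\qquad∎
$$

Parts (ii) and (iii) draw the potential outcomes at random, independently of the design. A bound on the average error probability then holds for at least one fixed schedule. In both proofs, we condition on $Z=z$ and on the auxiliary variables.

*Proof of (ii).* Let

$$
v=\min J,\qquad t=\lfloor n/(8w)\rfloor,\qquad \lambda=1\Big/\binom vt,\qquad \gamma=1/(10\sqrt w).
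$$

For each set $S$ of $t+1$ units, draw independent Poisson variables $A_S$ and $B_S$. The mean of $A_S$ is $\lambda$. The mean of $B_S$ is zero under prior 0 and $\gamma\lambda$ under prior 1.

Set $y_i(z)=1$ if some $S\ni i$ satisfies one of the following, and set $y_i(z)=0$ otherwise:

- $A_S>0$ and all units in $S\setminus\{i\}$ are treated;
- $B_S>0$ and all units in $S$ are treated.

These functions are nondecreasing in every treatment.

Fix $z$ with $k\in J$ treated units. Put $\mu=\lambda\binom kt$ and $\Lambda=\lambda\binom k{t+1}$. Since $v-t\ge n/8$ and $tw\le n/8$,

$$
1\le\mu\le\Big(1+\frac w{v-t}\Big)^t\le e,\qquad \Lambda=\mu\,\frac{k-t}{t+1}\le6ew\le17w.
$$

The observed outcomes are determined by two independent families of variables. The first consists of $A_S$ for the sets with exactly one untreated member, and it has the same distribution under both priors. The second consists of $A_S+B_S$ for the fully treated sets. These are $\binom k{t+1}$ independent Poisson variables, with mean $\lambda$ under prior 0 and $(1+\gamma)\lambda$ under prior 1.

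The chi-square divergence of prior 1 from prior 0 for the second family is

$$
\exp(\gamma^2\Lambda)-1\le e^{0.17}-1<1/4.
$$

Total variation distance is at most half the square root of this divergence. The two distributions of the data are therefore within $1/4$ of each other.

Under prior 0, $T=0$. Under prior 1, all unit-level effects are nonnegative. An untreated unit $i$ has effect one exactly when, among the $\binom kt$ sets made of $i$ and $t$ treated units, none has $A_S>0$ and at least one has $B_S>0$. Different untreated units involve disjoint families of sets, so these events are independent. Each has probability

$$
e^{-\mu}(1-e^{-\gamma\mu})\ge\gamma\mu e^{-\mu}(1-\gamma\mu/2)\ge\gamma/7,
$$

using $1\le\mu\le e$ and $\gamma\le1/10$.

There are at least $n/4$ untreated units. Hence $nT$ is at least a binomial variable with mean at least $n\gamma/28\ge\sqrt n/280$. By Chebyshev's inequality, there is an absolute $n_0$ such that $\mathrm{pr}_1(T\ge\gamma/56)\ge3/4$ for $n\ge n_0$.

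With $\rho=\gamma/112$, it follows that

$$
\mathrm{pr}_0(|\tilde\tau-T|\ge\rho)+\mathrm{pr}_1(|\tilde\tau-T|\ge\rho)\ge\mathrm{pr}_0(\tilde\tau\ge\rho)+\mathrm{pr}_1(\tilde\tau<\rho)-\tfrac14\ge\tfrac12.
$$

Under the equal mixture of the priors, the error probability is thus at least $1/4$ for every such $z$. Averaging over the design proves the claim with $c=1/1120$. ∎

*Proof of (iii).* Form $M=\lfloor n/s\rfloor\ge n/(2s)$ disjoint groups of size $s$, and give the remaining units outcome zero. For each group $g$, draw independent fair bits $x_g$ and $\omega_g$. For $i\in g$, set

$$
y_i(z)=x_g+\omega_gz_i+(1-\omega_g)\sum_{j\in g\setminus\{i\}}z_j\pmod2.
$$

Fix $z$, and let $x_g'=x_g+(1-\omega_g)\sum_{j\in g}z_j\pmod 2$. The vector $x'$ is independent of $\omega$. It determines the data, because $Y_i=x_g'+z_i\pmod2$ for $i\in g$. Moreover,

$$
T=\frac sn\sum_g\omega_g(1-2x_g').
$$

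Given $x'$, the estimator is fixed, while $T$ is a constant plus $sH/(2n)$, where $H$ is a sum of $M$ independent fair signs. Since $EH^2=M$ and $EH^4\le3M^2$, the Paley–Zygmund inequality gives $\mathrm{pr}(|H|\ge\sqrt M/2)\ge3/16$. By symmetry, any fixed number is at distance at least $s\sqrt M/(4n)\ge(s/n)^{1/2}/6$ from $T$ with probability at least $3/32$. ∎

## S6 Corollaries 3 and 4: Minimax risks and interval lengths

*Proof of Corollary 3.* With fair coin flips, $k_2=2$, $m_\ell=1$ and $\kappa=1/n$. Lemma 1 and the first inequality of Lemma 2(i) give, under sign stability,

$$
E(\hat\tau-T)^2\le\frac4n+\frac8nE\Big|\sum_{\ell=1}^{n-1}(Z_\ell-\tfrac12)\Big|=\{4+o(1)\}\Big(\frac2{\pi n}\Big)^{1/2}.
$$

For the lower bound, let $J$ consist of the $w=\lceil n^{1/4}\rceil$ integers closest to $n/2$. Stirling's formula gives $\mathrm{pr}(K\in J)=\{1+o(1)\}w\{2/(\pi n)\}^{1/2}$. Proposition 5(i) then proves statement 2.

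For statement 1, take any design, and draw $F$ uniformly from $\{0,1\}^n$, independently of it. Given monotone outcomes $y'$, define

$$
y_i(z)=(1-2F_i)\,y_i'(z\oplus F),
$$

where $\oplus$ is coordinatewise addition modulo two. For every $F$, these outcomes are sign stable, and their direct effect at $z$ equals that of $y'$ at $z\oplus F$. The vector $Z'=Z\oplus F$ consists of fair coin flips. Any estimator based on $Z$ and $y(Z)$ is a function of $Z'$, $y'(Z')$ and auxiliary variables that include $F$. The lower bound for fair coin flips therefore holds on average over $F$, and hence for some $F$.

For statement 3, Proposition 5(i) gives the lower bound. Random saturation on $[(1-\delta)/2,(1+\delta)/2]$ belongs to the stated class of designs, because $K-nP=O_p(\sqrt n)$ and $\sqrt n=o(\delta n)$. It has $k_2=2/(1-\delta)$, so (4) gives the upper bound $4(1+\delta)/\{(1-\delta)\delta n\}$.

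Statement 4 is Proposition 5(i) with $w=1$. ∎

*Proof of Corollary 4.* Let $w=\lfloor8\alpha n\rfloor+1$, so that $8\alpha n<w\le\min(9\alpha n,n/4)$. The integers in $[n/4,3n/4]$ can be covered by at most $n/w$ sets of $w$ consecutive integers from that range. One of these sets contains $K$ with probability at least $w/(2n)$. Apply Proposition 5(ii) to the midpoint of the interval. For some monotone outcomes, its error is at least $cw^{-1/2}$ with probability at least $w/(8n)>\alpha$. The half-length must therefore be at least $cw^{-1/2}\ge c(9\alpha n)^{-1/2}$. ∎
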